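\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\poi}{\mathrm{poi}}
\newcommand{\Bin}{\mathrm{Binomial}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\indc}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Exact asymptotics of the minimax risk of entropy estimation\\ on large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shannon entropy of a distribution on $k$ symbols is to be estimated from $n$ independent samples. We determine the minimax mean-square error up to a factor $1+o(1)$, for every relation between $k$ and $n$. For $k\to\infty$ and $n\gg k/\log k$ it is asymptotic to
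\[
\beta^2\Big(\frac{k}{n\log k}\Big)^2+\frac{\log^2k}{4n},
\]
where $\beta$ is Ibragimov's constant for the polynomial approximation of $x\log x$. For $n\sim tk/\log k$ it converges to the squared value of a weighted approximation problem, and for $n\ll k/\log k$ it is asymptotic to $\frac14\log^2\frac{k}{n\log k}$. This sharpens the constant-factor results of Wu and Yang and of Jiao, Venkat, Han and Weissman. We also find the leading constant of the sample complexity. For the full simplex, the results settle a conjecture of Han, Jiao and Weissman: its leading constant is correct and its remainder term is not.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent samples from an unknown $P=(p_1,\dots,p_k)$ in the probability simplex $\calM_k$, where $k\ge2$, and let $N_i$ count the occurrences of symbol $i$. With $\phi(x)\triangleq x\log\frac1x$, the entropy is $H(P)=\sum_i\phi(p_i)$. We study the minimax quadratic risk
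\[
R^*(k,n)\triangleq\inf_{\hat H}\sup_{P\in\calM_k}\E_P\big[(\hat H(X_1,\dots,X_n)-H(P))^2\big].
\]
Wu and Yang \cite{WY16} proved that
\begin{equation}\label{eq:WY}
R^*(k,n)\asymp\Big(\frac{k}{n\log k}\Big)^2+\frac{\log^2k}{n}\qquad\text{for } n\gtrsim\frac{k}{\log k},
\end{equation}
and that $R^*(k,n)\gtrsim1$ for smaller $n$. Our aim is to replace these statements by a single asymptotic equality, and to construct an estimator that attains it.

The answer involves two quantities. The first is the largest variance of $\log(1/p_{X_1})$ over $P\in\calM_k$, denoted by $V_k$. By \cite[Theorem 8 and Remark 9]{RW15},
\begin{equation}\label{eq:Vk}
V_k=\max_{0<\theta<1/2}\theta(1-\theta)\log^2\frac{(1-\theta)(k-1)}{\theta},\qquad 0<V_k-\tfrac14\log^2(k-1)<1.
\end{equation}
The second comes from approximation theory. Let $\calP_L$ be the real polynomials of degree at most $L$. Let $\calP_\infty$ be the entire functions $f$, real on the real axis, with $\limsup_{|z|\to\infty}|z|^{-1/2}\log|f(z)|\le2$. For $2\le L\le\infty$, call a pair $a,b\ge0$ \emph{$L$-feasible} if some $f\in\calP_L$ satisfies $|\phi(u)-f(u)|\le a+bu$ for all real $u$ with $0\le u\le L^2$. Define
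\begin{equation}\label{eq:Psi}
\Psi_L(t)\triangleq\inf\Big\{\frac at+b:\ (a,b)\text{ is $L$-feasible}\Big\},\qquad\Psi\triangleq\Psi_\infty .
\end{equation}
The function $\Psi$ decreases continuously from $\infty$ to $0$, and $\Psi(t)\sim\beta/t$ as $t\to\infty$ (Lemma~\ref{lmm:Psi}). Here
\begin{equation}\label{eq:beta}
\beta\triangleq\lim_{L\to\infty}L^2\inf_{q\in\calP_L}\max_{0\le x\le1}|\phi(x)-q(x)|.
\end{equation}
By a theorem of Ibragimov this limit exists and is positive and finite \cite[Section 7.5.4]{Tim63}. Its numerical value, which the proofs do not use, is about $0.227$ (see \cite{JVHW15}).

\begin{theorem}\label{thm:main}
As $n\to\infty$, uniformly in $k\ge2$,
\begin{equation}\label{eq:main}
R^*(k,n)=(1+o(1))\left(\Psi^2\Big(\frac{n\log k}{k}\Big)+\frac{V_k}{n}\right).
\end{equation}
If $n$ stays bounded and $k\to\infty$, then $R^*(k,n)\sim\frac14\log^2k$.
\end{theorem}

The two terms in \eqref{eq:main} are the squared bias and the variance of an optimal estimator. They add even when they are of the same order, which happens for $n\asymp k^2/\log^4k$. As $k\to\infty$, the theorem gives
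\[
R^*(k,n)\sim\begin{cases}
\beta^2\big(\frac{k}{n\log k}\big)^2+\frac{\log^2k}{4n}, & n\gg k/\log k,\\[4pt]
\Psi^2(t), & n\sim tk/\log k,\quad 0<t<\infty,\\[4pt]
\frac14\log^2\frac{k}{n\log k}, & n\ll k/\log k.
\end{cases}
\]

The same two quantities govern estimation at a prescribed confidence. Let $\epsilon^*(k,n,\delta)$ be the infimum of those $\epsilon$ for which some estimator has $\Prob_P[|\hat H-H(P)|>\epsilon]\le\delta$ for all $P\in\calM_k$.

\begin{theorem}\label{thm:quantile}
Fix $0<\delta<\frac12$ and let $Z$ be standard normal. As $n\to\infty$, uniformly in $k\ge2$, $\epsilon^*(k,n,\delta)$ is asymptotic to the $(1-\delta)$-quantile of
\[
\Big|\Psi\Big(\frac{n\log k}{k}\Big)+\sqrt{\frac{V_k}{n}}\,Z\Big|.
\]
\end{theorem}

Since $\epsilon^*$ is monotone in $n$, this can be inverted. Define $z_\delta$ by $\Prob[|Z|>z_\delta]=\delta$. As $k\to\infty$, the number of samples needed for accuracy $\epsilon$ with probability $1-\delta$ is asymptotic to
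\[
\Psi^{-1}(\epsilon)\frac{k}{\log k}\quad(\epsilon\text{ fixed}),\qquad
\frac{\beta k}{\epsilon\log k}\quad\Big(\frac{\log^3k}{k}\ll\epsilon\ll1\Big),\qquad
\frac{z_\delta^2\log^2k}{4\epsilon^2}\quad\Big(\epsilon\ll\frac{\log^3k}{k}\Big).
\]
The first two expressions do not involve $\delta$, so in those ranges the sample size has a sharp threshold. When samples are very scarce we can also identify the second-order term.

\begin{prop}\label{prop:second}
Fix $C>1$. Suppose that $n\to\infty$ and $3n\log n\le k\le n^C$, and put $\Lambda=\log\frac{k}{n\log n}$. Then
\[
\sqrt{R^*(k,n)}=\tfrac12\Lambda-\tfrac12\log\Lambda+O(1).
\]
\end{prop}

\subsection{Previous results}

\paragraph{Fixed alphabet}
For fixed $k$ the empirical entropy is asymptotically efficient, and \eqref{eq:main} reduces to the classical statement $R^*(k,n)\sim V_k/n$. Estimators with smaller bias, built on the digamma function, were proposed by Grassberger \cite{Gra03}, Sch\"urmann and Zhang \cite{Zha12}; see \cite{Sch15} for the relations among them. We use one of these for the frequent symbols.

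\paragraph{Large alphabet}
Paninski \cite{Pan04} showed that $o(k)$ samples can suffice for consistency, and Valiant and Valiant \cite{VV11a,VV11b} located the threshold at order $k/\log k$. The rate \eqref{eq:WY} is due to Wu and Yang \cite{WY16}, with an optimal estimator found independently by Jiao, Venkat, Han and Weissman \cite{JVHW15}. Polyanskiy and Wu \cite{PW19} explained through convex duality why bounds of Le Cam type are tight, up to constant factors, for a wide class of separable functionals. The survey \cite{WY20} covers these methods, and recent work such as \cite{Wan26} treats the rates for R\'enyi entropy. To our knowledge, the leading constant of $R^*(k,n)$ has not been determined before in any regime where the bias matters.

For $k>e^2n\log n$, Han, Jiao and Weissman \cite{HJW15} proved that $\sqrt{R^*(k,n)}\asymp\Lambda$, with $\Lambda$ as in Proposition~\ref{prop:second}. Their Conjecture 1, specialized to the full simplex, states that $\sqrt{R^*(k,n)}=\frac12\Lambda+O(1)$. Theorem~\ref{thm:main} confirms the constant $\frac12$ as $\Lambda\to\infty$, and Proposition~\ref{prop:second} shows that the remainder is unbounded. Their conjecture also covers classes with a constraint on the entropy, which we do not treat.

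\subsection{Best polynomial approximation}

We follow the framework of \cite{WY16}, which builds on \cite{LNS99,CL11}. The estimator is unbiased for a polynomial approximation of $\phi$, and the lower bound uses i.i.d.\ priors with matching moments, obtained by duality. The closest precedent for a sharp constant is the work of Cai and Low \cite{CL11}, where Bernstein's constant appears in estimating the $\ell_1$-norm of a bounded Gaussian mean.

Suppose that $n\gtrsim k$ and that the expected counts $np_i$ in $[0,M]$ are handled by a polynomial of degree $L$. The bias is then about $\beta kM/(nL^2)$, so the question is how large $L^2/M$ can be. The earlier entropy estimators take both $L$ and $M$ of order $\log k$. We take them much larger, with $L\ll M$. In that range the unbiased estimator of a bounded polynomial has size at most about $\exp(L^2/(2M))$. Matching $L$ moments, in turn, brings two Poisson mixtures within about $\exp(-L^2/(2M))$ of each other. Both quantities have to be compared with $k^{\pm1/2}$, so the upper and lower bounds meet at $L^2/M=\log k$.

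In the variable $u_i=np_i\log k$ the interval becomes $[0,L^2]$, and the average of the $u_i$ is $t=n\log k/k$. An approximation error of $a+bu_i$ per symbol produces a total bias of $a/t+b$, which explains \eqref{eq:Psi}. The next lemma, proved in Appendix~\ref{app:Psi}, lets $L$ tend to infinity. Passing from polynomials to entire functions in this way is an idea of Bernstein; see \cite{Gan08}.

\begin{lemma}\label{lmm:Psi}
\begin{enumerate}
\item[(a)] For $2\le L\le\infty$, $\Psi_L(t)$ is nonincreasing and $t\Psi_L(t)$ is nondecreasing and bounded by an absolute constant. The function $\Psi$ is a continuous decreasing bijection of $(0,\infty)$.
\item[(b)] $t\Psi(t)\to\beta$ as $t\to\infty$.
\item[(c)] $\Psi_L(t)=\frac12\log\frac1t-\frac12\log\log\frac1t+O(1)$, uniformly in $0<t\le1/e$ and $2\le L\le\infty$.
\item[(d)] $\sup_{t>0}|\Psi_L(t)/\Psi(t)-1|\to0$ as $L\to\infty$.
\end{enumerate}
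\end{lemma}

\paragraph{Notations}
Logarithms are natural. The symbols $\lesssim$ and $\asymp$ hide absolute constants, and $a\sim b$ means $a/b\to1$. We write $\poi(\lambda,j)=e^{-\lambda}\lambda^j/j!$, $(j)_i=j(j-1)\cdots(j-i+1)$ and $\|Y\|_2=(\E Y^2)^{1/2}$. The error of best uniform approximation of $f$ on $I$ by $\calP_L$ is $E_L(f,I)$. Put
\[
K=k\wedge n,\quad\kappa=\log K,\quad D=\Psi\Big(\frac{n\log k}{k}\Big),\quad r=\sqrt{D^2+\frac{V_k}{n}},\quad\eta=e^{-\sqrt\kappa/3}\,\frac{K\log k}{n}.
\]
In Sections~\ref{sec:lb} and \ref{sec:ub} and Appendices~\ref{app:lb}--\ref{app:thm}, the degree is $L=\lceil\kappa^3\rceil$.

To prove a statement uniformly in $k$, we consider an arbitrary sequence $k=k_n$ and pass to subsequences. We may therefore assume that
\[
D/r\to d,\qquad\sqrt{V_k/n}\,/\,r\to\sigma,\qquad d^2+\sigma^2=1,
\]
and that either $n>k^3$ throughout or $n\le k^3$ throughout. In the second case $K\to\infty$ and $\log n\le3\kappa$. Inequalities are asserted for large $n$. The following comparisons are proved in Appendix~\ref{app:thm}.

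\begin{lemma}\label{lmm:scales}
Let $n\to\infty$.
\begin{enumerate}
\item[(a)] If $n>k^3$, then $D\lesssim k/n=o(r)$.
\item[(b)] If $n\le k^3$, then $\eta=o(D)$, and $\Psi_L(\tau)\sim D$ for $L=\lceil\kappa^3\rceil$ and any $\tau\sim n\kappa/k$.
\item[(c)] If $n\le k^{3/2}$, then $V_k/n=o(D^2)$.
\end{enumerate}
\end{lemma}

\section{Poisson sampling}\label{sec:poi}

Let $\tilde P$ be a nonnegative vector with sum $S>0$, and let $N_i\sim\Poi(\bar n\tilde p_i)$ be independent. Given $\sum_iN_i$, listing the observed symbols in a uniformly random order produces an i.i.d.\ sample from $\tilde P/S$. An estimator for sample size $n$ can thus be applied to Poisson counts whenever $\sum_iN_i\ge n$. We will take $\bar n\sim n$, so that no constant factor is lost.

The next two lemmas, proved in Appendix~\ref{app:poi}, supply the matching exponents described above.

\begin{lemma}\label{lmm:tv}
Let $W,W'\in[0,M]$ have equal moments of orders $1,\dots,L$, where $1\le L\le M$. Then
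\[
\TV\big(\E[\Poi(W)],\E[\Poi(W')]\big)\le\frac{8M}{L}\,\E[W]\exp\Big(-\frac{L^2}{2M}+\frac{L^4}{16M^3}\Big).
\]
\end{lemma}

Bounding this distance through polynomial approximation of Poisson probabilities goes back to \cite{WY19}; see also \cite{WY20}. What we need here is the constant $\frac12$ in the exponent and, when $k\gg n$, the factor $\E[W]$.

\begin{lemma}\label{lmm:coef}
Let $q(u)=\sum_{i=0}^Lq_iu^i$ satisfy $|q|\le A$ on $[0,L^2]$, and let $\ell>0$. The function
\begin{equation}\label{eq:g}
g(j)\triangleq\sum_{i=0}^Lq_i\ell^i(j)_i
\end{equation}
satisfies $\E[g(\Poi(\lambda))]=q(\ell\lambda)$. Moreover, $|g(j)|\le eA\sqrt{j+1}\,e^{2\sqrt{\ell j}}$ for all integers $j\ge0$, and
\[
|g(j)|\le eA\sqrt{j+1}\,\exp\Big(\frac{\ell}{2(1-\ell j/L^2)}\Big)\qquad\text{if }\ell j<L^2.
\]
\end{lemma}

\section{Minimax lower bound}\label{sec:lb}

The lower bounds in both theorems follow from one statement. It says that the problem is at least as hard as estimating a Gaussian mean shifted by an unobservable amount $\pm d$.

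\begin{prop}\label{prop:lb}
Let $w\ge0$ be bounded and Lipschitz. Let $w_0\ge0$ be even, lower semicontinuous and nondecreasing on $[0,\infty)$, with $w_0(y)\le\frac12(w(y+d)+w(y-d))$ for all $y$. Then
\[
\liminf_{n\to\infty}\ \inf_{\hat H}\sup_{P\in\calM_k}\E_P\Big[w\Big(\frac{\hat H-H(P)}{r}\Big)\Big]\ge\E[w_0(\sigma Z)].
\]
\end{prop}

The proof is in Appendix~\ref{app:lb}. It divides the alphabet into two blocks. The first contains almost all the symbols and forces the bias. The second forces the variance; whenever the variance matters, it carries almost all the mass.

\subsection{Construction of the priors}

We start from the dual of \eqref{eq:Psi}.

\begin{lemma}\label{lmm:dual}
For finite $L\ge2$ and $\tau>0$ there are random variables $U_0,U_1\in[0,L^2]$ with equal moments of orders $1,\dots,L$, such that $\E[U_s]\le\tau$ and $\E[\phi(U_1)]-\E[\phi(U_0)]=2\tau\Psi_L(\tau)$.
\end{lemma}

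Let $\bar n=n+n^{2/3}$. If $n\le k^3$, set
\[
\ell=\kappa+\sqrt\kappa,\quad\tau=\frac{\bar n\ell}{k},\quad J=L^2,\quad\rho=\frac{K}{kJ^2},\quad k_2=\Big\lceil\frac{k}{\log k}\Big\rceil,\quad k_1=k-k_2 .
\]
With $U_0,U_1$ from Lemma~\ref{lmm:dual}, define for $s\in\{0,1\}$
\begin{equation}\label{eq:pi}
\pi_s=\Big(1-\frac1J\Big)\mathrm{Law}\Big(\frac{U_s}{\ell}\Big)+\rho\,\mathrm{Uniform}\{0,1,\dots,J\}+\Big(\frac1J-\rho\Big)\delta_0 .
\end{equation}
The uniform component keeps the mixture probabilities from being too small. As a result, the squared Hellinger distance behaves like the square of the total variation. Working with total variation alone would lose a factor of two in $L^2/M$.

The laws $\pi_0,\pi_1$ have a common mean $\mu$. Since $\E[U_s/\ell]\le\bar n/k$ and $\rho J\le\bar n/(kJ)$, and both laws live on $[0,J]$,
\begin{equation}\label{eq:mu}
\max\{\mu,\E[U_s/\ell]\}\le\frac{\bar n}{k}\wedge J\le\frac{JK}{k}.
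\end{equation}
In particular $m\triangleq k_1\mu/\bar n<1$. If $n>k^3$, we simply take $k_1=0$, $k_2=k$ and $m=0$.

For the second block, let $Q_\theta=(1-\theta,\frac{\theta}{k_2-1},\dots,\frac{\theta}{k_2-1})\in\calM_{k_2}$. Let $\theta^*$ attain the maximum in \eqref{eq:Vk} for alphabet size $k_2$, and put $\theta_h=\theta^*+h\sqrt{\theta^*(1-\theta^*)/n}$ for fixed real $h$. Given $(s,h)$, draw $W_1,\dots,W_{k_1}$ independently from $\pi_s$ and set
\[
\tilde P=\Big(\frac{W_1}{\bar n},\dots,\frac{W_{k_1}}{\bar n},(1-m)Q_{\theta_h}\Big),\qquad S=\sum_i\tilde p_i,\qquad P=\frac{\tilde P}{S}.
\]
Then draw independent counts $N_i\sim\Poi(\bar n\tilde p_i)$. Write $\E_{s,h}$ for the resulting expectation, $H(\tilde P)=\sum_i\phi(\tilde p_i)$, and $T_{s,h}=\E_{s,h}[H(\tilde P)]$.

\begin{lemma}\label{lmm:prior}
Let $n\le k^3$ and fix $h$. For large $n$:
\begin{enumerate}
\item[(a)] the laws of $(N_1,\dots,N_{k_1})$ under $s=0$ and $s=1$ are within $e^{-\sqrt\kappa/3}$ in total variation;
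\item[(b)] with probability at least $1-e^{-\sqrt\kappa/3}$, both $\sum_iN_i\ge n$ and $|H(P)-T_{s,h}|\le\eta$;
\item[(c)] $T_{1,h}-T_{0,h}=2\frac{k_1}{k}(1-\frac1J)\Psi_L(\tau)$.
\end{enumerate}
\end{lemma}

\section{Optimal estimator via best polynomial approximation}\label{sec:ub}

We work with a fixed sample size. Let $\psi$ be the digamma function, and define
\[
g_0(j)=j(\psi(n)-\psi(j)),\qquad g_0(0)=0,\qquad\hat H_0=\frac1n\sum_{i=1}^kg_0(N_i).
\]
This is the estimator studied in \cite{Zha12,Sch15}. If $n>k^3$, we take $\hat H=\hat H_0$.

If $n\le k^3$, we decide which symbols are rare from $\lceil n/\kappa\rceil$ further samples, whose histogram is $N'$. By Lemma~\ref{lmm:Psi}(a), multiplying $n$ by $1+o(1)$ multiplies $D$ and $r$ by $1+o(1)$, so these samples cost nothing asymptotically. In this section and in Appendix~\ref{app:ub}, the parameters are
\[
\ell=\kappa-\sqrt\kappa,\qquad\tau=\frac{n\ell}{k},\qquad J=\lceil\kappa^4\rceil .
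\]
Let $q\in\calP_L$ and $(a,b)$ attain $\Psi_L(\tau)$; this is a linear program in $L+3$ variables. With $g$ as in \eqref{eq:g}, put
\[
g_1(j)=\begin{cases}j\log(n\ell)+g(j)/\ell,&j\le J,\\ g_0(j),&j>J.\end{cases}
\]
The choice reflects the identity $n\phi(p)=\lambda\log(n\ell)+\phi(\ell\lambda)/\ell$ for $\lambda=np$. The estimator is
\begin{equation}\label{eq:est}
\tilde H=\frac1n\sum_{i=1}^k\Big(g_1(N_i)\indc{N_i'\le\kappa^2}+g_0(N_i)\indc{N_i'>\kappa^2}\Big),\qquad\hat H=(\tilde H\vee0)\wedge\log k .
\end{equation}

Its error is described in terms of
\[
\xi=\frac1n\sum_{j=1}^n\log\frac1{p_{X_j}}-H(P),
\]
which has mean zero and variance at most $V_k/n$.

\begin{prop}\label{prop:ub}
For large $n$ and every $P\in\calM_k$, there are random variables $\Delta$ and $\zeta$, with $\Delta$ independent of $\xi$, such that
\[
|\hat H-H(P)|\le|\xi+\Delta|+\zeta .
\]
If $n\le k^3$, then $|\Delta|\le\Psi_L(\tau)$ and $\|\zeta\|_2\lesssim\eta$. If $n>k^3$, then $\Delta=0$ and $\|\zeta\|_2\lesssim k/n$.
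\end{prop}

The proof is in Appendix~\ref{app:ub}, and the results of the introduction are deduced in Appendix~\ref{app:thm}.

\begin{remark}
When $n\gg k/\log k$, the linear program is not needed. One may take for $q$ the best uniform approximation of $\phi$ on $[0,L^2]$, with $b=0$. The same proof gives $|\Delta|\le E_L(\phi,[0,L^2])/\tau\sim D$.
\end{remark}

\begin{remark}
The estimator uses $k$, and we make no claim about adaptation to an unknown alphabet size. Its parameters are chosen to keep the asymptotic analysis short and are not tuned for moderate $k$. We know no closed form for $\beta$ or $\Psi$.
\end{remark}

\appendix

\section{Proof of the lower bound}\label{app:lb}

\subsection{Proof of Proposition~\ref{prop:lb}}

By \eqref{eq:Vk}, $\log^2k_2\asymp V_{k_2}\le\theta^*\log^2(k_2/\theta^*)$, so $\theta^*$ is bounded away from zero. The map $\theta\mapsto H(Q_\theta)$ has derivative $\log\frac{(1-\theta)(k_2-1)}{\theta}$, and its second derivative is bounded near $\theta^*$. Hence
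\[
T_{s,h}-T_{s,0}=(1-m)\big(H(Q_{\theta_h})-H(Q_{\theta^*})\big)=(1-m)(h+o(1))\sqrt{V_{k_2}/n},
\]
and $V_{k_2}\sim V_k$. If $\sigma>0$, then $m\to0$. Indeed, either $m=0$, or $n>k^{3/2}$ eventually by Lemma~\ref{lmm:scales}(c), in which case $m\le kJ/n\to0$. Whether or not $\sigma>0$, it follows that $(T_{s,h}-T_{s,0})/r\to\sigma h$.

Let $c_n=(T_{0,0}+T_{1,0})/2$. Under $(s,h)$,
\begin{equation}\label{eq:limit}
\Prob\Big[\sum_iN_i\ge n\Big]\to1,\qquad\frac{H(P)-c_n}{r}\to(2s-1)d+\sigma h\quad\text{in probability}.
\end{equation}
For $n\le k^3$ this follows from Lemmas~\ref{lmm:prior} and \ref{lmm:scales}(b). For $n>k^3$ we have $d=0$, $H(P)=T_{s,h}$ and $\sum_iN_i\sim\Poi(\bar n)$, so it holds as well.

Take any sequence of estimators, and let $\mathcal R_n$ be their maximal risks under the loss in the proposition. Apply them to the Poisson counts as in Section~\ref{sec:poi}, with output $0$ if $\sum_iN_i<n$. Set $Y=(\hat H-c_n)/r$. Since $w$ is bounded and Lipschitz, \eqref{eq:limit} gives
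\[
\E_{s,h}\big[w(Y-\sigma h-(2s-1)d)\big]\le\mathcal R_n+o(1),\qquad s=0,1 .
\]
The counts of the two blocks are independent, and the law of the second block does not depend on $s$. By Lemma~\ref{lmm:prior}(a) we may therefore replace $\E_{1,h}$ by $\E_{0,h}$. Averaging over $s$ yields, for each fixed $h$,
\begin{equation}\label{eq:w0}
\E_{0,h}[w_0(Y-\sigma h)]\le\mathcal R_n+o(1).
\end{equation}

If $\sigma=0$, the left side is at least $w_0(0)$ and we are done. Suppose that $\sigma>0$. The likelihood ratios in $h$ depend only on two independent Poisson variables, with means $\bar n(1-m)(1-\theta_h)$ and $\bar n(1-m)\theta_h$. Since $\bar n(1-m)\sim n$, these experiments are locally asymptotically normal with unit information. The local asymptotic minimax theorem \cite[Theorem 3.11.5]{vdVW96} states that for such experiments, any statistics $Y$, and any loss $w_0$ of the assumed shape,
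\[
\sup_{I\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in I}\E_{0,h}[w_0(Y-\sigma h)]\ge\E[w_0(\sigma Z)].
\]
Together with \eqref{eq:w0}, this proves the proposition.\qed

\subsection{Proof of Lemmas}

\begin{proof}[Proof of Lemma~\ref{lmm:dual}]
On $C[0,L^2]$ consider the seminorm
\[
\|f\|=\inf\{a+b\tau:\ a,b\ge0,\ |f(u)|\le a+bu\text{ for all }u\}.
\]
The distance from $\phi$ to $\calP_L$ is $\tau\Psi_L(\tau)$. By the Hahn--Banach theorem there is a linear functional $\nu$ that vanishes on $\calP_L$ and satisfies $\nu(\phi)=\tau\Psi_L(\tau)$ and $|\nu(f)|\le\|f\|$. Since $\|f\|\le\|f\|_\infty$ and $\|uf\|\le\tau\|f\|_\infty$, it is a signed measure with $\int d|\nu|\le1$ and $\int u\,d|\nu|\le\tau$.

As $\nu$ annihilates $1$ and $u$, its positive and negative parts $\nu_\pm$ have a common mass at most $\frac12$ and a common first moment at most $\tau/2$. Take $2\nu_+$ and $2\nu_-$, each completed by an atom at zero, as the laws of $U_1$ and $U_0$.
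\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:prior}]
(a) Let $f_s$ be the probability mass function of the Poisson mixture under $\pi_s$. Only the first term of \eqref{eq:pi} contributes to $f_1-f_0$. Lemma~\ref{lmm:tv} with $M=L^2/\ell$, together with \eqref{eq:mu}, gives
\[
\sum_j|f_1(j)-f_0(j)|\lesssim J^{3/2}\,\frac Kk\,e^{-\ell/2}.
\]
For $j\le J$ we have $f_0(j)\ge\rho\,\poi(j,j)/(J+1)\gtrsim J^{-7/2}K/k$. Therefore
\[
k\sum_{j\le J}\big(\sqrt{f_1(j)}-\sqrt{f_0(j)}\big)^2\le k\,\frac{\big(\sum_j|f_1(j)-f_0(j)|\big)^2}{\min_{j\le J}f_0(j)}\lesssim J^7Ke^{-\ell}=J^7e^{-\sqrt\kappa}.
\]
For $v\le J/\ell$, the Chernoff bound gives $\Prob[\Poi(v)>J]\le v\,\Prob[\Poi(v)\ge J]\le ve^{-J}$. Using \eqref{eq:mu} again,
\[
k\sum_{j>J}\big(\sqrt{f_1(j)}-\sqrt{f_0(j)}\big)^2\le k\sum_{j>J}|f_1(j)-f_0(j)|\le2JKe^{-J}\le e^{-\sqrt\kappa}.
\]
The claim follows because $\TV^2(f_1^{\otimes k_1},f_0^{\otimes k_1})\le k_1\sum_j(\sqrt{f_1(j)}-\sqrt{f_0(j)})^2$ and $J\asymp\kappa^6$.

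(b) We have $\E[S]=1$. By \eqref{eq:mu} and $n\le k^3$,
\[
\var[S]\le\frac{kJ\mu}{\bar n^2}\le\frac{J^2K}{n^2},\qquad
\var[H(\tilde P)]\le\frac{k\mu}{\bar n^2}\max_{0<v\le J}v\log^2\frac{\bar n}{v}\lesssim\frac{J^2K\log^2k}{n^2}.
\]
The identity $H(\tilde P)=SH(P)+\phi(S)$ shows that $|H(\tilde P)-H(P)|\lesssim|S-1|\log k$ when $|S-1|\le\frac12$. By Chebyshev's inequality,
\[
\Prob[|H(P)-T_{s,h}|>\eta]\lesssim J^2e^{2\sqrt\kappa/3}/K.
\]
The total count has mean $\bar n$ and variance $\bar n+\bar n^2\var[S]\lesssim J^2n$, so it is below $n$ with probability $O(J^2n^{-1/3})$. Both probabilities are $o(e^{-\sqrt\kappa/3})$.

(c) Linear terms cancel, so
\[
T_{1,h}-T_{0,h}=\frac{k_1}{\bar n\ell}\Big(1-\frac1J\Big)\big(\E[\phi(U_1)]-\E[\phi(U_0)]\big).
\]
Now apply Lemma~\ref{lmm:dual}.
\end{proof}

\section{Proof of the upper bound}\label{app:ub}

Write $\lambda_i=np_i$. We use the Efron--Stein inequality in the form $\var[F]\le\sum_j\E[(F-F_j)^2]$, where $F_j$ is any function of the samples other than $X_j$. The bias bound in the next lemma is known \cite{Zha12,Sch15}; we include its short proof.

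\begin{lemma}\label{lmm:digamma}
For $n\ge2$,
\[
0\le n\phi(p_i)-\E[g_0(N_i)]\le e^{-\lambda_i},\qquad\var[\hat H_0-\xi]\lesssim\frac{K\log^2k}{n^2}.
\]
\end{lemma}

\begin{proof}
Symbols with $p_i=0$ can be ignored. Let $Y_i\sim\Bin(n-1,p_i)$. From $\psi(n)-\psi(j+1)=\int_0^1\frac{x^j-x^{n-1}}{1-x}\,dx$ we obtain
\[
\E[g_0(N_i)]=\lambda_i\E[\psi(n)-\psi(Y_i+1)]=\lambda_i\sum_{v=1}^{n-1}\frac{(1-p_i)^v}{v}.
\]
The full series sums to $n\phi(p_i)$, and the omitted part is at most $(1-p_i)^n$.

Up to an additive constant, $n(\hat H_0-\xi)=\sum_iN_i(\log\lambda_i+1-\psi(N_i))$, with $0\psi(0)=0$. Adding one occurrence of symbol $i$ to $n-1$ samples in which it appears $Y_i$ times changes this sum by $\log\lambda_i-\psi(Y_i+1)+\indc{Y_i=0}$. Since $0\le\log x-\psi(x)\le1/x$, the change is at most
\[
\Big|\log\frac{\lambda_i}{Y_i+1}\Big|+\frac{2}{Y_i+1}
\]
in absolute value. Now use $\log^2x\le x+\frac1x-2$, $\E[1/(Y_i+1)]\le1/\lambda_i$ and $\E[Y_i]\le\lambda_i$. They show that the mean square of the change is at most $10/\lambda_i$. The Efron--Stein inequality then gives $\var[\hat H_0-\xi]\le10k/n^2$, which suffices for $k\le n$.

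For $k>n$, one sample changes $\sum_iN_i\psi(N_i)$ by $O(\log n)$. Thus both $\hat H_0$ and $\xi$ have variance $O(\log^2k/n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
For $n>k^3$, take $\zeta=|\hat H_0-H(P)-\xi|$ and apply Lemma~\ref{lmm:digamma}. From now on let $n\le k^3$. Note that $\eta\ge e^{-3\kappa}\log k$.

\paragraph{Selection}
Let $I=\{i:N_i'\le\kappa^2\}$, and let $\mathcal G$ be the event
\[
\{i:\lambda_i\le\kappa^2\}\subseteq I\subseteq\{i:\lambda_i\le2\kappa^3\}.
\]
The mean $\mu_i$ of $N_i'$ lies between $\lambda_i/\kappa$ and $2\lambda_i/\kappa$. There are at most $n$ symbols with $\lambda_i>2\kappa^3$, and by the Chernoff bound each belongs to $I$ with probability at most $e^{-\kappa^2/4}$. If $\lambda_i\le\kappa^2$, then with $j=\lfloor\kappa^2\rfloor+1$ we have $\Prob[i\notin I]\le\mu_i^j/j!\le\mu_ie^{-\kappa^2}$. Hence $\Prob[\mathcal G^c]\le2ne^{-\kappa^2/4}$.

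On $\mathcal G^c$ put $\Delta=0$ and $\zeta=\log k$. This contributes $O(\eta^2)$ to $\E[\zeta^2]$. On $\mathcal G$ put
\[
\Delta=\frac1{n\ell}\sum_{i\in I}\big(q(\ell\lambda_i)-\phi(\ell\lambda_i)\big),\qquad\zeta=|\tilde H-H(P)-\xi-\Delta|.
\]
Then $\Delta$ is a function of $N'$, so it is independent of $\xi$. Since $\ell\lambda_i\le2\kappa^4\le L^2$ for $i\in I$, we have $|\Delta|\le a/\tau+b=\Psi_L(\tau)$. It remains to bound the mean and the standard deviation of $\tilde H-H(P)-\xi-\Delta$ by $O(\eta)$, conditionally on any $N'$ in $\mathcal G$.

\paragraph{Size of the coefficients}
Lemma~\ref{lmm:Psi} gives $a\le\tau\Psi_L(\tau)\lesssim1$ and $b\le\Psi_L(\tau)\lesssim\log k$. Therefore
\[
A\triangleq1+\max_{[0,L^2]}|q|\lesssim L^3\log k.
\]
As $\ell J/L^2\le2/\kappa$, Lemma~\ref{lmm:coef} yields
\begin{equation}\label{eq:B}
\max_{j\le J}|g(j)|+\max_j|g_1(j)-g_0(j)|\lesssim B\triangleq\kappa^{11}e^{-\sqrt\kappa/2}\sqrt K\log k .
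\end{equation}
It also yields $|g(j)|\le Ae^{3j}$ for $j>J$.

\paragraph{Bias}
Let $i\in I$. The function $g_1(j)-j\log(n\ell)$ equals $g(j)/\ell$ for $j\le J$, and is $O(j\log n)$ for $J<j\le n$. We compare its mean under $\Bin(n,p_i)$ with $\E[g(\Poi(\lambda_i))]/\ell=q(\ell\lambda_i)/\ell$.

By Le Cam's Poisson approximation inequality, the two laws differ in total variation by at most $np_i^2\le2\kappa^3p_i$. Each gives a point $j>J$ probability at most $\lambda_i^j/j!\le\lambda_i(2e/\kappa)^j$. Treating $j\le J$ and $j>J$ separately,
\[
\big|\E[g_1(N_i)]-\lambda_i\log(n\ell)-q(\ell\lambda_i)/\ell\big|\lesssim\kappa^3Bp_i+A\lambda_ie^{-J}.
\]
There are at most $n$ symbols outside $I$, and each has $\lambda_i>\kappa^2$. By Lemma~\ref{lmm:digamma}, together they contribute at most $e^{-\kappa^2}$ to the bias of $\tilde H$. Summing,
\[
\big|\E[\tilde H\mid N']-H(P)-\Delta\big|\lesssim\frac{\kappa^3B}{n}+Ae^{-J}+e^{-\kappa^2}\lesssim\eta .
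\]

\paragraph{Variance}
We have $n(\tilde H-\hat H_0)=\sum_{i\in I}(g_1-g_0)(N_i)$. By \eqref{eq:B}, removing a sample changes this sum by $O(B)$, and only if the sample lies in $I$. Since $\sum_{i\in I}\lambda_i\le n\wedge2k\kappa^3$, the Efron--Stein inequality gives
\[
\var[\tilde H-\hat H_0\mid N']\lesssim\frac{B^2\kappa^3K}{n^2}\lesssim\eta^2 .
\]
Finally, $\var[\hat H_0-\xi]\lesssim\eta^2$ by Lemma~\ref{lmm:digamma}.
\end{proof}

\section{Proof of the main results}\label{app:thm}

\begin{proof}[Proof of Lemma~\ref{lmm:scales}]
Lemma~\ref{lmm:Psi} implies that $\Psi(t)\asymp\log(1+1/t)$, and $V_k\asymp\log^2k$ by \eqref{eq:Vk}. Part (a) follows from $k/n<n^{-2/3}$.

If $k\le n$, then $D\asymp k/(n\kappa)$. If $n<k\le n^2$, then $D\gtrsim1/\kappa$. If $k>n^2$, then $D\gtrsim\log k$. In every case
\[
D\gtrsim\frac{K\log k}{n\kappa^2}.
\]
This gives $\eta=o(D)$. It also gives $V_k/(nD^2)\lesssim n\kappa^4/K^2$, which tends to zero when $K\ge n^{2/3}$ and so proves (c).

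By Lemma~\ref{lmm:Psi}(d), it remains to show that $\Psi(\tau)\sim\Psi(t)$ for $t=n\log k/k$. If $\kappa\sim\log k$, then $\tau\sim t$ and Lemma~\ref{lmm:Psi}(a) applies. Along a subsequence with $n\le k^{1-c}$ for a fixed $c>0$, both $\log(1/\tau)$ and $\log(1/t)$ are asymptotic to $\log(k/n)\to\infty$, and Lemma~\ref{lmm:Psi}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Proposition~\ref{prop:ub} we have $\E[(\xi+\Delta)^2]=\E[\xi^2]+\E[\Delta^2]$. By Lemma~\ref{lmm:scales}, this is at most $(1+o(1))r^2$, and $\|\zeta\|_2=o(r)$. This proves the upper bound in \eqref{eq:main}.

For the lower bound, apply Proposition~\ref{prop:lb} with $w(y)=y^2\wedge2A$ and $w_0(y)=(y^2+d^2)\wedge A$. Letting $A\to\infty$ gives $\liminf R^*(k,n)/r^2\ge\sigma^2+d^2=1$.

If $n$ is bounded, then \eqref{eq:main} gives $R^*(k,n)\ge R^*(k,\lceil\log k\rceil)\sim\frac14\log^2k$. The constant estimator $\frac12\log k$ attains this risk.
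\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantile}]
Let $z$ be the $(1-\delta)$-quantile of $|d+\sigma Z|$. It is positive and continuous in $(d,\sigma)$, and $z\ge d$ because $\delta<\frac12$. We must show that $\epsilon^*/r\to z$.

Let $0<x<x'<z$, and take a Lipschitz $w$ with $\indc{|y|>x'}\le w(y)\le\indc{|y|>x}$. If $x'<d$, Proposition~\ref{prop:lb} applies with $w_0\equiv\frac12$. If $x'\ge d$, it applies with
\[
w_0(y)=\tfrac12\big(\indc{|y+d|>x'}+\indc{|y-d|>x'}\big)=\tfrac12\big(\indc{|y|>x'+d}+\indc{|y|>x'-d}\big),
\]
for which $\E[w_0(\sigma Z)]=\Prob[|d+\sigma Z|>x']$. In both cases $\E[w_0(\sigma Z)]>\delta$, so $\epsilon^*\ge xr$ eventually.

For the upper bound, take any sequence of distributions $P$. Since $\Prob[\log(1/p_{X_1})>\log k+y]\le e^{-y}$, the third moment of $\log(1/p_{X_1})$ is $O(V_k^{3/2})$. By Lyapunov's central limit theorem and Proposition~\ref{prop:ub}, along a subsequence $(\xi/r,\Delta/r)$ converges in law to $(\sigma'Z,\Delta')$. Here $\sigma'\le\sigma$, $|\Delta'|\le d$, and $\Delta'$ is independent of $Z$. For $x>z\ge d$,
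\[
\Prob[|\Delta'+\sigma'Z|\ge x]\le\Prob[|\Delta'+\sigma Z|\ge x]\le\Prob[|d+\sigma Z|\ge x]<\delta .
\]
As $\zeta/r\to0$ in probability, $\epsilon^*\le xr$ eventually.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Here $\kappa=\log n\asymp\log k$, so $\eta\to0$ and $V_k/n\to0$. In both Section~\ref{sec:lb} and Section~\ref{sec:ub} we have $\log(1/\tau)=\Lambda+o(1)$. By Lemma~\ref{lmm:Psi}(c), $\Psi_L(\tau)=\frac12(\Lambda-\log\Lambda)+O(1)$. The upper bound now follows from Proposition~\ref{prop:ub}.

For the lower bound, take an estimator with values in $[0,\log k]$ and maximal quadratic risk $R$. Apply it to the Poisson counts of Section~\ref{sec:lb} with $h=0$. The estimate and the numbers $T_{s,0}$ are $O(\log k)$, so events of probability $e^{-\sqrt\kappa/3}$ contribute $o(1)$ to mean squares. Parts (a) and (b) of Lemma~\ref{lmm:prior} then give
\[
\E_{0,0}[(\hat H-T_{s,0})^2]^{1/2}\le\sqrt R+o(1),\qquad s=0,1.
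\]
By the triangle inequality and part (c),
\[
\sqrt R+o(1)\ge\big(1-O(1/\log k)\big)\Psi_L(\tau)=\Psi_L(\tau)-O(1).\qedhere
\]
\end{proof}

\section{Polynomials and the Poisson distribution}\label{app:poi}

We use two classical inequalities of Bernstein. First, if $q\in\calP_L$ and $|q|\le A$ on $[0,M]$, then for complex $\theta$ and $z$,
\begin{equation}\label{eq:B1}
|q(M\sin^2\theta)|\le Ae^{2L|\Im\theta|},\qquad|q(z)|\le Ae^{2L\sqrt{|z|/M}}.
\end{equation}
The first bound is the maximum principle for a trigonometric polynomial of degree $2L$. The second follows from it because $|\Im\theta|\le|\sin\theta|$.

Second, if $F$ is entire, real on the real axis, and $|F(M\sin^2\theta)|\le A$ for $|\Im\theta|\le y$, then
\begin{equation}\label{eq:B2}
E_{L-1}(F,[0,M])\le\frac{2Ae^{-2Ly}}{1-e^{-2y}}.
\end{equation}
Indeed, shifting the contour shows that the coefficient of $\cos2j\theta$ in $F(M\sin^2\theta)$ is at most $2Ae^{-2jy}$ in absolute value.

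\begin{proof}[Proof of Lemma~\ref{lmm:tv}]
For a real sequence with $|c_j|\le1$, let $f(z)=e^{-z}\sum_jc_jz^j/j!$. The total variation is the supremum of $\frac12|\E f(W)-\E f(W')|$ over such sequences.

We have $f'(z)=e^{-z}\sum_j(c_{j+1}-c_j)z^j/j!$. Hence $G(z)\triangleq(f(z)-f(0))/z=\int_0^1f'(vz)\,dv$ satisfies $|G(z)|\le2e^{|z|-\Re z}$. If $z=x^2$, then $|z|-\Re z=2(\Im x)^2$. It follows that $|G(M\sin^2\theta)|\le2e^{2M\sinh^2y}$ for $|\Im\theta|\le y$. By moment matching and \eqref{eq:B2},
\[
\tfrac12|\E f(W)-\E f(W')|\le\E[W]\,E_{L-1}(G,[0,M])\le4\E[W]\,\frac{e^{2M\sinh^2y-2Ly}}{1-e^{-2y}}.
\]
Take $y=L/(2M)\le\frac12$, and use $\sinh^2y\le y^2+y^4/2$ and $1-e^{-2y}\ge y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:coef}]
Unbiasedness follows from $\E[(\Poi(\lambda))_i]=\lambda^i$. Thus $g(j)/j!$ is the $j$th Taylor coefficient of $e^zq(\ell z)$. The case $j=0$ is clear. For $j\ge1$, use Cauchy's estimate on $|z|=j$ and $j!\le e\sqrt j\,(j/e)^j$. Writing $z=x^2$, this gives
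\[
|g(j)|\le e\sqrt j\max_{|x|^2=j}e^{-2(\Im x)^2}|q(\ell x^2)|.
\]
The first bound now follows from \eqref{eq:B1}.

Suppose that $\ell j<L^2$, and let $\theta=\arcsin(\sqrt\ell\,x/L)$. Integrating the derivative of $\arcsin$ along a vertical segment from the real axis gives $L|\Im\theta|\le c|\Im x|$, where $c^2=\ell/(1-\ell j/L^2)$. By \eqref{eq:B1}, the maximum above is at most $A\max_ye^{-2y^2+2cy}=Ae^{c^2/2}$.
\end{proof}

\section{Weighted approximation of the entropy function}\label{app:Psi}

This appendix proves Lemma~\ref{lmm:Psi}. The letters $C$ and $c$ denote positive absolute constants. For finite $L$, put
\[
\beta_L=E_L(\phi,[0,L^2])=L^2E_L(\phi,[0,1]),
\]
so that $\beta_L\to\beta$ by \eqref{eq:beta}. Put $\beta_\infty=\beta$.

\paragraph{Growth}
Let $2\le L\le\infty$, and suppose that $f\in\calP_L$ satisfies $|f(u)|\le A(1+u)^2$ for $0\le u\le L^2$. We claim that
\begin{equation}\label{eq:growth}
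|f(z)|\le CA(1+|z|)^2e^{2\sqrt{|z|}}\qquad\text{for all complex }z.
\end{equation}
For finite $L$, write $f(u)=f(0)+(f(1)-f(0))u+u(u-1)f_1(u)$. Then $f_1\in\calP_{L-2}$ and $|f_1|\le CA$ on $[2,L^2]$. Since $(L-2)^2\le L^2-2$, \eqref{eq:B1} gives $|f_1(z)|\le CAe^{2\sqrt{|z-2|}}$, as required.

For $L=\infty$, the function $f(x^2)/(x+i)^4$ has exponential type at most $2$ in the upper half-plane and is bounded by $A$ on the real axis. The Phragm\'en--Lindel\"of theorem \cite[Theorem 6.2.4]{Boa54} bounds it by $Ae^{2\Im x}$. As $f(x^2)$ is even, we obtain the stronger estimate
\begin{equation}\label{eq:PL}
|f(x^2)|\le A(1+|x|)^4e^{2|\Im x|}.
\end{equation}

\paragraph{Two limiting facts}
\begin{enumerate}
\item[(F1)] If $(a_j,b_j)$ is $L_j$-feasible, $L_j\to\infty$ (the value $\infty$ is allowed) and $(a_j,b_j)\to(a,b)$, then $(a,b)$ is $\infty$-feasible.
\item[(F2)] If $(a,b)$ is $\infty$-feasible, $0<\gamma<1$ and $\epsilon>0$, then $(a/\gamma+\epsilon,b)$ is $L$-feasible for all large $L\le\infty$.
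\end{enumerate}

For (F1), the approximants obey \eqref{eq:growth} with a common $A$. By Montel's theorem a subsequence converges locally uniformly. The limit belongs to $\calP_\infty$ and witnesses the feasibility of $(a,b)$. In particular, $(\beta,0)$ is $\infty$-feasible.

For (F2), let $f$ witness the feasibility of $(a,b)$, and put $f_\gamma(u)=f(\gamma u)/\gamma+u\log\gamma$. Then $|\phi(u)-f_\gamma(u)|\le a/\gamma+bu$. Fix $y>0$ with $\sqrt\gamma\sinh y<y$. By \eqref{eq:PL} and \eqref{eq:B2},
\[
E_L(f_\gamma,[0,L^2])=O\big(L^4e^{-2L(y-\sqrt\gamma\sinh y)}\big)\to0 .
\]

\paragraph{Proof of (c)}
In this part $\Lambda=\log(1/t)\ge1$, and we put $b_0=\frac12(\Lambda-\log\Lambda)$.

For the upper bound, take an element of $\calP_L$ within $\beta_L$ of $\phi$ on $[0,L^2]$. Subtract its value at zero and write the result as $uG_0(u)$. By \eqref{eq:growth} and Cauchy's estimate, $G_0=O(1)$ on $[0,1]$. Hence
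\[
\log(1/u)-G_0(u)=\log^+(1/u)+O(1)\qquad\text{for }0<u\le L^2.
\]
Let $F$ be the Fej\'er kernel, defined by $uF(u)=\sin^2L\theta$ with $u=L^2\sin^2\theta$. For $L=\infty$, let $uF(u)=\sin^2\sqrt u$. Then $uF\in\calP_L$, and on $[0,L^2]$
\[
F\ge0,\qquad c(u\wedge1)\le1-F(u)\le u/3 .
\]
For finite $L$, these bounds follow from $1-F=\frac2{L^2}\sum_{i,j=1}^L\sin^2((i-j)\theta)$ and $F\le1/u$. The case $L=\infty$ follows by a limit. They imply
\[
-2b_0-C\le\log^+(1/u)-\Lambda F(u)\le t/u+C .
\]
The left inequality holds because $\log^+(1/u)+c\Lambda(u\wedge1)\ge\log\Lambda-C$. For the right one, if $u\le1/\Lambda$, use $\Lambda F\ge\Lambda-\frac13$ and $\log(t/u)\le t/u$. If $1/\Lambda\le u\le1$, use $\log(1/u)\le\log\Lambda\le\frac23\Lambda\le\Lambda F$. If $u\ge1$, use $F\ge0$.

Therefore $f=u(G_0+\Lambda F-b_0)\in\calP_L$ satisfies $|\phi-f|\le t+(b_0+C)u$. This gives $\Psi_L(t)\le b_0+C$.

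For the lower bound we may assume that $t$ is small. Let $(a,b)$ be $L$-feasible with witness $f$; by the upper bound we may assume that $a/t+b\le C\Lambda$. Since $|f(0)|\le a$, the function $G(u)=(f(u)-f(0))/u$ satisfies
\[
|\log(1/u)-G(u)|\le b+2a/u .
\]
By \eqref{eq:growth} with $A=C\Lambda$ and Cauchy's estimate, $G$ is $C\Lambda$-Lipschitz on $[0,1]$. The points $u_0=a\vee t$ and $u_1=1/\Lambda$ both lie in $(0,1/\Lambda]$, because $t$ is small. Moreover $\log(1/u_0)\ge\Lambda-a/t$. Hence
\[
\Lambda-a/t-b-2\le G(u_0)\le G(u_1)+C\le\log\Lambda+b+C,
\]
which gives $a/t+b\ge b_0-C$.

\paragraph{Proof of (a), (b) and (d)}
Both monotonicity statements follow from \eqref{eq:Psi}, and $t\Psi_L(t)\le\beta_L\le C$. Let $L_j\to\infty$, with the value $\infty$ allowed, and let $t_j\to t\in[0,\infty]$. Choose $L_j$-feasible pairs with $a_j+b_jt_j\le t_j\Psi_{L_j}(t_j)+o(1)$.

If $0<t<\infty$, these pairs are bounded. Then (F1) gives $\liminf\Psi_{L_j}(t_j)\ge\Psi(t)$, and (F2) gives $\limsup\Psi_{L_j}(t_j)\le\Psi(t)$.

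If $t=\infty$, then $\limsup t_j\Psi_{L_j}(t_j)\le\beta$ and $b_j\to0$. By (F1), $(a,0)$ is $\infty$-feasible for every limit point $a$ of $a_j$. By (F2), $\beta\le a/\gamma+\epsilon$ for all $\gamma<1$ and $\epsilon>0$. Thus $a\ge\beta$, and $t_j\Psi_{L_j}(t_j)\to\beta$. Taking $L_j=\infty$ proves (b), which also shows that $\Psi>0$ everywhere.

If $t=0$, then $\Psi_{L_j}(t_j)\sim\frac12\log(1/t_j)$ by (c).

In each case the asymptotics are the same as for $L_j=\infty$, so $\Psi_{L_j}(t_j)\sim\Psi(t_j)$. This proves (d).

Finally, $v\mapsto\Psi(1/v)$ is an infimum of nondecreasing affine functions, so it is concave and nondecreasing. It is unbounded by (c), and it tends to $0$ as $v\to0$ by (b). It is therefore a continuous, strictly increasing bijection of $(0,\infty)$, which completes (a).\qed

\end{document}
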